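\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\Ri{\mathcal R}
\def\Ze{\mathcal Z}
\def\hf{\mathfrak H}
\def\af{\mathfrak a}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\M{\mathrm M}
\def\one{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The weighted Plancherel theorem]{On the Plancherel theorem for affine Hecke algebras with exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dominant vector $\nu$ defines an exponentially weighted Hilbert norm on an affine Hecke algebra with positive labels. For $\nu=0$ this norm is computed by Opdam's Plancherel formula. We determine all $\nu$ for which it is equivalent to an integral of Hilbert--Schmidt norms over irreducible representations. This happens exactly when an explicit compact family of induced representations consists of semisimple modules, and the integral can then be taken over that family. The condition fails at only finitely many points of each ray. We also determine when equivariance and the weighted norm condition suffice to describe the image of the Fourier transform. The norm equivalence extends to every $\ell^p$ and to polynomial weights, with no loss of derivatives.
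\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Plancherel theorem of an affine Hecke algebra $\H$ in the presence of exponential weights. The root datum and the positive labels of $\H$ are arbitrary. We write $f=\sum f_wN_w$ in the orthonormal basis of $\H$, which is indexed by the extended affine Weyl group $W=W_0\ltimes X$.

The Fourier isomorphism in Opdam's Main Theorem \cite[Theorem 4.43]{O} amounts to two assertions. The first is the identity
\begin{equation}\label{eq:pl}
\sum_{w\in W}|f_w|^2=\sum_{(P,\delta)}\int_{T^P_u}\|\pi(P,\delta,t)(f)\|^2\,d\mu_{P,\delta}(t).
\end{equation}
Here $\delta$ is a discrete series representation of a parabolic subquotient $\H_P$, and $\pi(P,\delta,t)$ is induced from its twist by a unitary character $t$. The second says that the Fourier transform $\F$ maps the Hilbert completion of $\H$ onto the space of all square integrable sections which are equivariant for the intertwining operators.

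Let $x(w)$ be the dominant translation in $W_0wW_0$. For a dominant vector $\nu$ we put
\begin{equation}\label{eq:norm}
\|f\|_\nu^2=\sum_{w\in W}|f_w|^2e^{2\ip{x(w)}{\nu}}.
\end{equation}
We will determine for which $\nu$ each of the two assertions survives.

Move the torus $T^P_u$ to the parallel torus $T^P_\nu$ given by the projection of $\nu$. Keep only the set $\Delta^\nu$ of pairs $(P,\delta)$ for which the matrix coefficients of $\delta$ have finite weighted norm. We call $\nu$ \emph{critical} if one of the resulting representations $\pi(P,\delta,t)$ is not semisimple. A ray contains only finitely many critical points. Main Theorem \ref{thm:main} states that for all other $\nu$,
\begin{equation}\label{eq:wpl}
\|f\|_\nu^2\asymp\sum_{(P,\delta)\in\Delta^\nu}\int_{T^P_\nu}\|\pi(P,\delta,t)(f)\|^2\,|\zeta_{P,\delta}(t)|^2\,dt .
\end{equation}
The symbol $\asymp$ means that each side is at most a constant times the other, and $\zeta_{P,\delta}$ is a polynomial which records the zeros of the Plancherel density. For critical $\nu$ there is no formula of this kind, for any measure on any family of irreducible representations. The second assertion holds precisely until the ray reaches its first critical point (Theorem \ref{thm:onto}).

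\subsubsection{Motivation}
The constants left undetermined in \eqref{eq:pl} are now understood, through the work of Opdam and Solleveld \cite{OS} and of Ciubotaru and Opdam \cite{CO}. Delorme and Opdam \cite{DO} found the Fourier images of the Schwartz algebra and of the reduced $C^*$-algebra. These results involve only the tempered spectrum.

Exponential weights appear as soon as one leaves $L^2$. If $\H$ is the Iwahori--Hecke algebra of a reductive group over a nonarchimedean local field, then the $L^p$-norm on the group is an $\ell^p$-norm with a weight as in \eqref{eq:norm}. The classical results for $p<2$ describe Fourier images of $L^p$-Schwartz spaces; see \cite{TV} for spherical functions on real groups, \cite{T} for real rank one, and \cite[Theorem 5.1]{KR} for trees. Such theorems do not see polynomial factors, so they do not compute any single norm. The critical weights become visible only when one asks for a single norm.

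We obtain a spectral expression for the $L^p$-norm itself, for all but finitely many $p\le2$. At $\nu=0$ we obtain a sharp form of the theorem of \cite{DO}, in which each order of decay corresponds to the same order of Sobolev regularity.

\subsubsection{Outline}
The steps of the paper are as follows.

(1). Section \ref{sec:pre} fixes notation and states the results of \cite{O} which we use.

(2). In Section \ref{sec:asy} we compare the Fourier transform of $\H$, far out along a face of the dominant chamber, with that of a parabolic subalgebra. They differ by an intertwining operator $J_Q$. This gives exponential off-diagonal decay for the matrix of the Fourier transform.

(3). In Section \ref{sec:main} we prove \eqref{eq:wpl} by induction on the rank, when the operators $J_Q$ are invertible. Conversely, we show that any formula of Plancherel type forces them to be invertible.

(4). Section \ref{sec:im} treats the image of the Fourier transform. Section \ref{sec:app} contains the applications, and the list of critical exponents for $\mathrm{GL}_n$. A lemma on infinite matrices is in Appendix \ref{sec:mat}.

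\subsubsection{Localization at infinity}
Several ideas in the proof come from elsewhere. Normalizing by the $c$-function and arguing inductively with constant terms is Harish-Chandra's method, developed for $\H$ in \cite{DO}. Proposition \ref{prop:J}(ii) is a form of Langlands' description of the kernel of the long intertwining operator. Lower bounds by conical partitions of unity are standard for $N$-body operators \cite[Chapter 3]{CFKS}, and isolated exceptional weights are familiar from elliptic theory \cite{LM}. The averaging in Subsection \ref{sub:nec} follows Bernstein's idea of transporting a Plancherel decomposition to infinity; see \cite[Section 11]{SV}. Exponentially weighted $L^2$-spaces of automorphic functions were studied by Franke \cite{F}, for a different purpose.

\section{Preliminaries and description of results}\label{sec:pre}

\subsection{The affine Hecke algebra and its weighted norms}
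We follow the notation of \cite{O}. Thus $\Ri=(X,Y,R_0,R_0^\vee,F_0)$ is a based root datum, $\H=\H(\Ri,q)$ has labels $q(s)>0$, and $N_w=q(w)^{-1/2}T_w$. The Bernstein elements $\theta_x$ span the algebra $\A$ of regular functions on $T=\operatorname{Hom}(X,\C^\times)$, and $\Ze=\A^{W_0}$ is the center of $\H$.

We give $\af=\R\otimes X$ a rational $W_0$-invariant inner product, and denote its closed dominant chamber by $\af^+$. We write $\lambda\le\mu$ if $\mu-\lambda$ is a nonnegative combination of $F_0$. For $t\in T$ we define $\log|t|\in\af$ by $|x(t)|=e^{\ip{x}{\log|t|}}$.

Each $w\in W$ is uniquely of the form $ut_xv^{-1}$, with $u\in W_0$, $x=x(w)\in X^+$, and $v\in W_0$ shortest in its coset modulo the stabilizer of $x$. The positive affine roots made negative by $t_x$ are the $(\alpha^\vee,k)$ with $\alpha>0$ and $0\le k<x(\alpha^\vee)$. They include those made negative by $v$, so $l(t_x)=l(t_xv^{-1})+l(v)$. Since also $l(ut_x)=l(u)+l(t_x)$, we get
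\begin{equation}\label{eq:cartan}
N_w=N_u\theta_xN_v^{-1}.
\end{equation}

Throughout, $\nu\in\af^+$, and $W_\nu$ is its stabilizer in $W_0$. We use the pseudometric
\[
d_\nu(z,z')=\min_{u\in W_\nu}|z-uz'|
\]
on $\af$. Let $\hf_\nu$ be the completion of $\H$ for the norm \eqref{eq:norm}, and put $\hf=\hf_0$. Multiplying $w$ on either side by a fixed element of $W$ changes $x(w)$ by a bounded amount. Hence $\H$ acts on both sides of $\hf_\nu$ by bounded operators.

The letters $C,N,\kappa$ denote positive constants which may change from line to line. Finite matrices carry the Hilbert--Schmidt norm.

\subsection{Parabolic subalgebras}\label{sub:par}
For $P\subset F_0$ let $\af_P$ be the span of $P$ and $\af^P$ its orthogonal complement. We write $\lambda=\lambda_P+\lambda^P$ accordingly. If $\lambda$ is dominant, then $\lambda^P$ is dominant and $\lambda^P\le\lambda$. The projections $X_P$ and $X^P$ of $X$ are the character lattices of subtori $T_P$ and $T^P$ of $T$, which meet in a finite group $K_P$. We put
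\[
T^P_\nu=\{t\in T^P\mid\log|t|=\nu^P\},\qquad P'=\{\alpha\in F_0\mid\ip{\alpha}{\nu^P}=0\}\supset P .
\]
The set $T^P_\nu$ is a coset of the compact torus $T^P_u$, and $dt$ is its invariant probability measure. We denote by $W^P$ the set of shortest representatives of $W_0/W_P$.

The subalgebra $\H^P$ generated by $\A$ and the $N_u$ with $u\in W_P$ is an affine Hecke algebra. Objects attached to it get a superscript $P$. Its norm $\|\cdot\|_\nu$ is always formed with its own basis $N^P_w$.

For $t\in T^P$ there is a surjection $\phi_t$ from $\H^P$ onto the affine Hecke algebra $\H_P$ with lattice $X_P$, given by $\phi_t(N_u\theta_x)=x(t)N_u\theta_{x_P}$. The group $K_P$ acts on $\H_P$ by $\theta_x\mapsto x(k)\theta_x$. A pair in $X_P\oplus X^P$ belongs to $X$ exactly when its two components agree on $K_P$. Therefore $h\mapsto(\phi_t(h))_t$ gives
\begin{equation}\label{eq:fib}
\H^P\simeq(\C[T^P]\otimes\H_P)^{K_P},\qquad \|h\|^2_\nu=\int_{T^P_\nu}\|\phi_t(h)\|^2_{\nu_P}\,dt .
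\end{equation}

For $Q\subset F_0$ let $\M^Q$ be the space of $W^Q\times W^Q$ matrices over $\H^Q$, with $\|g\|_\nu^2=\sum\|g_{ab}\|_\nu^2$. Define
\[
j:\M^Q\to\H,\qquad j(g)=\sum_{a,b\in W^Q}N_ag_{ab}N_b^{-1},
\]
and
\[
Z_Q=\{z\in\af\mid\ip{z}{\alpha}>0\text{ for all }\alpha\in R_{0,+}\setminus R_Q\}.
\]
This cone is the union of the $W_Q$-orbits of the dominant vectors whose stabilizer lies in $W_Q$. In particular $uZ_Q\cap Z_Q=\emptyset$ for $u\in W_0\setminus W_Q$.

A \emph{basis element} of $\M^Q$ is a matrix whose only nonzero entry is some $N^Q_w$; we attach to it the vector $x(w)$ computed in $\H^Q$. Applying \eqref{eq:cartan} to $\H$ and to $\H^Q$, and factoring $u$ and $v$ through $W^Q\times W_Q$, we obtain the following.

\begin{lem}\label{lem:j}
The map $j$ restricts to a bijection from the basis elements of $\M^Q$ with $x\in Z_Q$ to the $N_w$ with $x(w)\in Z_Q$. This bijection preserves $x$.
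\end{lem}

\subsection{Induced representations and the Plancherel measure}
Let $\Delta$ be the finite set of pairs $(P,\delta)$, where $P\subset F_0$ and $\delta$ runs through the irreducible discrete series representations of $\H_P$ up to equivalence. For $t\in T^P$ put $\delta_t=\delta\circ\phi_t$ and $\pi(P,\delta,t)=\H\otimes_{\H^P}\delta_t$. We realize this module on the fixed space $\bigoplus_{w\in W^P}N_w\otimes V_\delta$, where it depends polynomially on $t$.

Let $c_\alpha$ be Macdonald's rank one $c$-function. For $Q\supset P$ and an $\A$-weight $r$ of $\delta$ we put
\[
c_Q(t)=\prod_{\alpha\in R_{0,+}\setminus R_Q}c_\alpha(rt).
\]
This does not depend on $r$. A \emph{hypersurface of the root} $\alpha\in R_0\setminus R_P$ is a connected component of a level set of $\alpha$ in $T^P$. All zeros and poles of $c_Q$ are hypersurfaces of roots outside $R_Q$. A rational function is \emph{regular} on a set if no pole meets that set.

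\begin{thm}[Opdam \cite{O}]\label{thm:O}
Let $(P,\delta)\in\Delta$.
\begin{enumerate}
\item[(i)] If $r$ is a weight of $\delta$, then $-\log|r|\in\sum_{\alpha\in P}\R_{>0}\alpha$. The weights of $\pi(P,\delta,t)$ are the $w(rt)$ with $w\in W^P$. This representation is unitary for $t\in T^P_u$, and irreducible for generic $t\in T^P$.
\item[(ii)] Let $n\in W_0$ with $nP\subset F_0$, and let $n\delta$ be the transport of $\delta$ to $\H_{nP}$. In terms of the normalized intertwining elements $\iota^0_w$, the formula $h\otimes v\mapsto h\iota^0_{n^{-1}}\otimes v$ defines a rational family of intertwiners
\[
A_n(t):\pi(P,\delta,t)\to\pi(nP,n\delta,nt).
\]
The poles of $A_n^{\pm1}$ are hypersurfaces of roots $\alpha>0$ with $n\alpha<0$, and none meets $T^P_u$.
\item[(iii)] The function $|c_P|^{-2}$ is bounded on $T^P_u$, and is unchanged there if $(P,\delta,t)$ is replaced by $(nP,n\delta,nt)$.
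\item[(iv)] Formula \eqref{eq:pl} holds, with $d\mu_{P,\delta}$ a positive multiple of $|c_P|^{-2}dt$. The map $\F f=(\pi(P,\delta,t)(f))$ extends to an isomorphism from $\hf$ onto the square integrable sections which are equivariant for the finite groupoid $\W$ generated by the $K_P$ and the elements $n$ of (ii).
\end{enumerate}
\end{thm}

In \cite{O}, part (i) is contained in Lemma 2.22, Corollary 4.18, Proposition 4.19 and the proof of Proposition 4.20. Part (ii) is Theorem 4.33 with Corollary 4.34, part (iii) is Theorem 3.25 with Proposition 3.27, and part (iv) is Theorem 4.43.

By (iv), the $\delta$-isotypic part $\hf(\delta)$ of the Hilbert completion of $\H_P$ is an irreducible bimodule, which $\delta$ maps bijectively onto $\operatorname{End}V_\delta$. The coefficient sequences of its elements are the complex conjugates of the sequences $\operatorname{tr}(S\delta(N_w))$, with $S\in\operatorname{End}V_\delta$.

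\begin{lem}\label{lem:hyp}
\begin{enumerate}
\item[(i)] Let $Q\supset P$. A hypersurface of a root in $R_Q$ is not a hypersurface of a root outside $R_Q$.
\item[(ii)] A hypersurface of a root in $R_{P'}$ meets $T^P_\nu$ if and only if it meets $T^P_u$. A hypersurface of a root outside $R_{P'}$ cannot meet both.
\item[(iii)] A rational function whose poles are hypersurfaces of roots is regular on $T^P_\nu$ if it is square integrable there.
\end{enumerate}
\end{lem}
\begin{proof}
The roots which are constant on a hypersurface of $\alpha$ lie in the span of $P$ and $\alpha$. This gives (i). The hypersurface meets $T^P_\nu$ exactly when $\log|\alpha|$ takes the value $\ip{\alpha}{\nu^P}$ on it, which gives (ii). In that case the intersection has real codimension one in $T^P_\nu$ and is Zariski dense in the hypersurface. This gives (iii).
\end{proof}

\subsection{The normalized Fourier transform}\label{sub:U}
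By Theorem \ref{thm:O}(iii), $c_P^{-1}$ is regular on $T^P_u$. Let $\zeta=\zeta_{P,\delta}$ be a Laurent polynomial whose divisor consists of those zeros of $c_P^{-1}$ which meet $T^P_u$, with their multiplicities. It is a product of binomials, and $|\zeta|\asymp|c_P|^{-1}$ on $T^P_u$. It is unique up to a monomial factor, which affects none of our estimates.

For $f\in\H$ we put
\[
(Uf)_{P,\delta}(t)=\zeta_{P,\delta}(t)\,\pi(P,\delta,t)(f)=\sum_{z\in X^P}(Uf)_{P,\delta}[z]\,z(t).
\]
For $S\subset\Delta$ we write
\[
\|Uf\|_{\nu,S}^2=\sum_{(P,\delta)\in S}\int_{T^P_\nu}\|(Uf)_{P,\delta}\|^2dt
=\sum_{(P,\delta)\in S}\sum_{z}\|(Uf)_{P,\delta}[z]\|^2e^{2\ip{z}{\nu}} .
\]

Our inductions will use the following reduction to semisimple root data. Let $t\in T^{F_0}$, and let $s$ lie in the torus $T^P$ of $\H_{F_0}$. Then $\pi(P,\delta,st)$ is the pull back by $\phi_t$ of the representation $\pi(P,\delta,s)$ of $\H_{F_0}$. Choose $\zeta$ invariant under $T^{F_0}$. Then $(UN_w)[z]$ vanishes unless $z^{F_0}=x(w)^{F_0}$, and otherwise equals the corresponding coefficient for $\H_{F_0}$. Moreover $\|Uf\|^2_{\nu,S}$, like $\|f\|_\nu^2$ in \eqref{eq:fib}, is the integral over $T^{F_0}_\nu$ of the corresponding quantity for $\phi_t(f)$.

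\subsection{Outline of the main results}
\begin{dfn}
A pair $(P,\delta)\in\Delta$ is $\nu$-integrable if $\ip{x}{\log|r|+\nu}<0$ for all weights $r$ of $\delta$ and all nonzero $x\in X_P^+$. The set of these pairs is $\Delta^\nu$. The vector $\nu$ is critical if $\pi(P,\delta,t)$ fails to be semisimple for some $(P,\delta)\in\Delta^\nu$ and some $t\in T^P_\nu$.
\end{dfn}

The pair with $P=\emptyset$ is always $\nu$-integrable, and $\Delta^0=\Delta$. If $(P,\delta)\in\Delta^\nu$, then by \eqref{eq:cartan} the coefficients of the elements of $\hf(\delta)$ are $O(e^{-\ip{x}{\nu}-\kappa|x|})$. Conversely, suppose that all elements of $\hf(\delta)$ have finite $\nu_P$-norm. Then $e^{k\ip{x}{\nu}}\delta(\theta_x)^k\to0$ for nonzero $x\in X_P^+$, so $(P,\delta)\in\Delta^\nu$.

Formula \eqref{eq:wpl} now reads $\|f\|_\nu\asymp\|Uf\|_{\nu,\Delta^\nu}$. The upper bound for $U$ holds for every $\nu$ (Proposition \ref{prop:loc}). The lower bound holds when $\nu$ is not critical (Proposition \ref{prop:low}). Proposition \ref{prop:nec} excludes every other formula when $\nu$ is critical.

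\section{Asymptotics of the Fourier transform}\label{sec:asy}

We fix $(P,\delta)\in\Delta$ and abbreviate $\pi=\pi(P,\delta,t)$.

\subsection{The $\A$-weights on the shifted torus}
For $t\in T^P_\nu$ the vectors $\log|w(rt)|$ form a finite set
\[
\mathcal E=\{w(\log|r|+\nu^P)\mid w\in W^P,\ r\text{ a weight of }\delta\}.
\]
Since $w\log|r|\le0$ and $w\nu^P\le\nu^P$, every $\gamma\in\mathcal E$ satisfies $\gamma\le\nu^P\le\nu$.

\begin{lem}\label{lem:E}
The projections $E_\gamma(t)$ onto the sums of the generalized weight spaces belonging to $\gamma\in\mathcal E$ extend holomorphically to a neighborhood of $T^P_\nu$. If $\eta$ is small and $\bigl|\log|t|-\nu^P\bigr|\le\eta$, then for all $x\in X$,
\begin{equation}\label{eq:E}
\|\pi(\theta_x)E_\gamma(t)\|\le C(1+|x|)^Ne^{\ip{x}{\gamma}+C\eta|x|},
\end{equation}
with $C$ and $N$ independent of $\eta$.
\end{lem}
\begin{proof}
Choose $x_0\in X$ such that the numbers $\ip{x_0}{\gamma}$ are distinct. The $E_\gamma$ are the Riesz projections of $\pi(\theta_{x_0})$ for disjoint annuli, so they are holomorphic. If $x$ or $-x$ belongs to a fixed basis of $X$, the matrix $e^{-\ip{x}{\gamma}}\pi(\theta_x)E_\gamma$ has bounded norm and spectral radius at most $e^{C\eta}$. By unitary triangularization its $k$-th power has norm at most $C(1+k)^Ne^{C\eta k}$. Multiplying these bounds gives \eqref{eq:E}.
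\end{proof}

\subsection{Regularity and invertibility of intertwining operators}
Let $Q\supset P$ and $\sigma=\pi^Q(P,\delta,t)$. By induction in stages, $V_\pi=\bigoplus_{a\in W^Q}N_a\otimes V_\sigma$. So each $g\in\M^Q$ defines a block matrix $\sigma(g)$ on $V_\pi$.

Choose $y\in X\cap\af^Q\cap Z_Q$. Then $\theta_y$ is central in $\H^Q$ and acts on $1\otimes V_\sigma$ by $y(t)$. If $w\notin W_Q$, then $w^{-1}y\ne y$, and comparing lengths gives $(w^{-1}y)^P\ne y$. Hence, for generic $t$, the space $1\otimes V_\sigma$ is a full generalized eigenspace of $\theta_y$. The spectral projection $e_Q(t)$ onto it is rational in $t$ and commutes with $\H^Q$. We define
\[
B_Q(t)=\sum_{b\in W^Q}\pi(N_b)\,e_Q(t)\,\pi(N_b^{-1}),\qquad J_Q=\frac{\zeta}{\zeta^Q}\,B_Q .
\]
Directly from the definition,
\begin{equation}\label{eq:gB}
\sum_{a,b}\pi(N_ag_{ab})\,e_Q\,\pi(N_b^{-1})=\sigma(g)B_Q\qquad(g\in\M^Q).
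\end{equation}
Since $e_P=e_P^Qe_Q$ and $W^P=W^Q\cdot(W_Q\cap W^P)$, we also have
\begin{equation}\label{eq:fact}
B_P=B_P^QB_Q,\qquad J_P=J_P^QJ_Q ,
\end{equation}
where the operators of $\H^Q$ act diagonally.

\begin{lem}\label{lem:BA}
Let $n=w_0w_Q$ be the longest element of $W^Q$. Then $B_Q=c_Q\,\Theta A_n$, with $\Theta$ invertible and independent of $t$. All poles of $B_Q^{\pm1}$ and $J_Q^{\pm1}$ are hypersurfaces of roots outside $R_Q$.
\end{lem}
\begin{proof}
Conjugation by $\iota^0_n$ is the isomorphism $\H^Q\to\H^{nQ}$ induced by $n$. Using it, we write the target $\pi''$ of $A_n$ as $\bigoplus_{a\in W^{nQ}}N_a\otimes V_\sigma$. Then $A_n(1\otimes v)=\iota^0_{n^{-1}}\otimes v$ for all $v\in V_\sigma$.

Let $L:V_{\pi''}\to V_\sigma$ be the component at $n^{-1}$, the longest element of $W^{nQ}$. By the Bernstein relations $L$ is $\A$-linear, so $LA_n=LA_ne_Q$. We have $\iota^0_s=q(s)^{-1}c_\alpha^{-1}(1+T_s)-1$ for a simple reflection $s=s_\alpha$ \cite[Section 5.1]{O}. Thus the term of greatest length in $\iota^0_{n^{-1}}$ is
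\[
q(n)^{-1/2}\prod_{\alpha\in R_{0,+}\setminus R_Q}c_\alpha^{-1}\cdot N_{n^{-1}} .
\]
It follows that $e_Qv=q(n)^{1/2}c_Q\,(1\otimes LA_nv)$ for $v\in V_\pi$. This proves the formula, with
\[
\Theta v=q(n)^{1/2}\sum_{b\in W^Q}N_b\otimes L\pi''(N_b^{-1})v .
\]
Only the finite Hecke algebra enters here, so $\Theta$ is constant.

The vector $L(N_b^{-1}N_a\otimes v)$ is zero if $l(a)+l(b)<l(n)$. If $l(a)+l(b)=l(n)$, it equals $v$ for $a=bn^{-1}$ and is zero otherwise. The map $b\mapsto bn^{-1}$ is a bijection $W^Q\to W^{nQ}$, and $l(bn^{-1})=l(n)-l(b)$. So $\Theta$ is block triangular and invertible.

The last assertion follows from Theorem \ref{thm:O}(ii). For $J_Q$ we also use that $\zeta$ and $\zeta^Q$ have the same order along hypersurfaces of roots in $R_Q$, by Lemma \ref{lem:hyp}(i).
\end{proof}

\begin{prop}\label{prop:J}
\begin{enumerate}
\item[(i)] The operator $B_{P'}$ and all the operators $J_Q$ with $Q\supset P$ are regular on $T^P_\nu$.
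\item[(ii)] For $t\in T^P_\nu$ the following are equivalent: $J_P(t)$ is invertible; $B_{P'}(t)$ is invertible; $\pi(P,\delta,t)$ is semisimple.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For $\gamma=w(\log|r|+\nu^P)$ we have $\ip{\gamma}{\nu^P}\le|\nu^P|^2$, with equality exactly when $w\in W_{P'}$. Therefore
\begin{equation}\label{eq:top}
e_{P'}=\sum_{\ip{\gamma}{\nu^P}=|\nu^P|^2}E_\gamma ,
\end{equation}
and $B_{P'}$ is regular on $T^P_\nu$. By Lemma \ref{lem:hyp}(ii), $\zeta/\zeta^{P'}$ has no zeros or poles there.

Apply Lemma \ref{lem:BA} and Theorem \ref{thm:O}(ii) to $\H^{P'}$. They show that $(J_P^{P'})^{\pm1}$ is regular on $T^P_u$, and that its poles belong to roots in $R_{P'}$. By Lemma \ref{lem:hyp}(ii) it is regular on $T^P_\nu$. So \eqref{eq:fact} shows that $J_P$ is regular on $T^P_\nu$, and invertible exactly where $B_{P'}$ is.

For general $Q$ we have $J_Q=(J^Q_P)^{-1}J_P$. A pole of $J_Q$ meeting $T^P_\nu$ must therefore belong to a root in $R_Q$. Lemmas \ref{lem:BA} and \ref{lem:hyp}(i) exclude this.

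(ii) Put $e=e_{P'}(t)$. By \eqref{eq:top} it lies in $\pi(\A)$, so it preserves every submodule. Since $\H=\sum_b\H^{P'}N_b^{-1}$, the kernel of $B_{P'}(t)$ is the largest submodule annihilated by $e$.

If $\pi$ is semisimple, a complement of this kernel contains $eV_\pi$, which generates $V_\pi$. So the kernel is zero.

Conversely, suppose that the kernel is zero. The module $\sigma=\pi^{P'}(P,\delta,t)$ is the twist of a unitary module by the automorphism $\theta_x\mapsto e^{\ip{x}{\nu^P}}\theta_x$ of $\H^{P'}$. Hence it is a direct sum of irreducible modules $\sigma_i$. A nonzero submodule $M$ of $\operatorname{Ind}\sigma_i$ has $eM\neq0$, and thus contains $1\otimes V_{\sigma_i}$. So each $\operatorname{Ind}\sigma_i$ is irreducible.
\end{proof}

\subsection{The leading terms along a face}
Now let $Q\subset F_0$ be arbitrary, and put
\[
W_\nu(P,Q)=\{n\in W_\nu\mid nP\subset Q,\ n^{-1}Q\subset R_{0,+}\}.
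\]
Each element of this set is the shortest one in its coset $W_Qn$.

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item[(i)] Let $\gamma=w(\log|r|+\nu^P)$ with $w\in W^P$. Then $\nu-\gamma\in\af_Q$ if and only if $w\in W_Qn$ for some $n\in W_\nu(P,Q)$.
\item[(ii)] Each $n\in W_\nu(P,Q)$ maps $T^P_\nu$ onto $T^{nP}_\nu$, and $A_n^{\pm1}$ is regular on $T^P_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The condition is clearly sufficient. Suppose that $\nu-\gamma\in\af_Q$. The vectors $\nu-w\nu^P$ and $-w\log|r|$ are both $\ge0$, so both lie in $\af_Q$. Theorem \ref{thm:O}(i) gives $wP\subset R_Q$, and then $\nu-w\nu\in\af_Q$.

Let $n$ be the shortest element of $W_Qw$. Then $\beta=\nu-n\nu$ is a nonnegative combination of $Q$, and $\ip{\beta}{n\nu}\ge0$. Hence $|\nu|^2\ge|n\nu|^2+|\beta|^2$, so $n\in W_\nu$. Finally $nP\subset R_Q$, and $n^{-1}$ preserves signs on $R_Q$. Since a simple root is not a sum of several positive roots, $nP\subset Q$.

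(ii) The vector $n\nu^P=\nu^{nP}$ is dominant, so it equals $\nu^P$. Thus $n\in W_{P'}$. Apply Theorem \ref{thm:O}(ii) and Lemma \ref{lem:hyp}(ii).
\end{proof}

Comparing weights at generic $t$, we get from (i)
\[
E_Q:=\sum_{\nu-\gamma\in\af_Q}E_\gamma(t)=\sum_{n\in W_\nu(P,Q)}A_n(t)^{-1}e_Q(nt)A_n(t).
\]
Here and below, an object evaluated at $nt$ belongs to the pair $(nP,n\delta)$. In particular $E_Q$ commutes with $\H^Q$. By Theorem \ref{thm:O}(iii), $m_n(t)=\zeta(t)/\zeta(nt)$ is a monomial. So \eqref{eq:gB} gives, for $g\in\M^Q$,
\begin{equation}\label{eq:asy}
U(jg)(t)=\sum_{n\in W_\nu(P,Q)}m_nA_n^{-1}\,(U^Qg)(nt)\,J_Q(nt)\,A_n+\operatorname{Rem}(g)(t),
\end{equation}
where
\[
\operatorname{Rem}(g)=\zeta\sum_{a,b}\pi(N_ag_{ab})(1-E_Q)\pi(N_b^{-1}).
\]
All factors in these formulas are holomorphic near $T^P_\nu$.

Suppose that $\Ri$ is semisimple. Choose $\kappa_0>0$ so small that the cones
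\[
\Gamma_\alpha=\{x\in\af^+\mid\ip{x}{\alpha}>\kappa_0|x|\}\qquad(\alpha\in F_0)
\]
cover $\af^+\setminus\{0\}$. Let $Q=F_0\setminus\{\alpha\}$, so that $\Gamma_\alpha\subset Z_Q$. If $\nu-\gamma\notin\af_Q$, then $\ip{x}{\nu-\gamma}\ge\kappa|x|$ on $\Gamma_\alpha$. Taking $\eta$ small in \eqref{eq:E}, we find for the basis elements $g$ with $x\in\Gamma_\alpha$ that
\begin{equation}\label{eq:rem}
\|\operatorname{Rem}(g)(t)\|\le Ce^{\ip{x}{\nu}-\kappa|x|}
\end{equation}
on a fixed neighborhood of $T^P_\nu$.

\begin{prop}\label{prop:loc}
For every $\nu\in\af^+$ there are $C,\kappa>0$ such that, with $x=x(w)$,
\begin{equation}\label{eq:loc}
e^{\ip{z-x}{\nu}}\,\|(UN_w)_{P,\delta}[z]\|\le Ce^{-\kappa d_\nu(z,x)}
\end{equation}
for all $w\in W$, $(P,\delta)\in\Delta$ and $z\in X^P$. In particular $\|Uf\|_{\nu,\Delta}\le C\|f\|_\nu$.
\end{prop}
\begin{proof}
We use induction on $|F_0|$. By Subsection \ref{sub:U} we may assume that $\Ri$ is semisimple. Only finitely many $w$ have $x=0$, so we may assume $x\in\Gamma_\alpha$. Put $Q=F_0\setminus\{\alpha\}$, write $N_w=j(g)$ by Lemma \ref{lem:j}, and apply \eqref{eq:asy}.

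If $\Phi$ is holomorphic on a fixed neighborhood of $T^P_\nu$, Cauchy's estimates give $e^{\ip{z}{\nu}}\|\Phi[z]\|\le Ce^{-\kappa|z|}\sup\|\Phi\|$. By \eqref{eq:rem}, the remainder therefore contributes at most $Ce^{-\kappa|x|-\kappa|z|}$ to the left side of \eqref{eq:loc}.

To the factor $U^Qg$ we apply the induction hypothesis. The substitution $t\mapsto nt$ moves the coefficient at $z$ to $n^{-1}z$, and $n$ fixes $\nu$. The other factors act on the weighted coefficients by convolution with exponentially decreasing sequences. Hence the term indexed by $n$ contributes at most
\begin{equation}\label{eq:nterm}
C\sum_{u\in W_Q\cap W_\nu}e^{-\kappa|z-n^{-1}ux|}.
\end{equation}
This proves \eqref{eq:loc}. The last assertion follows from Lemma \ref{lem:mat}(i).
\end{proof}

\section{The weighted Plancherel formula}\label{sec:main}

\subsection{The lower bound}
\begin{prop}\label{prop:low}
If $\nu$ is not critical, then $\|f\|_\nu\le C\|Uf\|_{\nu,\Delta^\nu}$ for all $f\in\H$.
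\end{prop}
\begin{proof}
We keep only the components of $U$ in $\Delta^\nu$, and omit the subscripts on norms. Again we use induction on $|F_0|$ and reduce to semisimple $\Ri$ by Subsection \ref{sub:U}.

Let $Q=F_0\setminus\{\alpha\}$. The $\nu$-integrable pairs of $\H^Q$ are the $(P,\delta)\in\Delta^\nu$ with $P\subset Q$. For such a pair $J_P=J_P^QJ_Q$ is invertible on $T^P_\nu$, and both factors are regular there by Proposition \ref{prop:J}. So both are invertible. In particular $\nu$ is not critical for $\H^Q$, and the induction hypothesis gives
\begin{equation}\label{eq:ind}
\|g\|^2\le C\sum_{(P,\delta)\in\Delta^\nu,\ P\subset Q}\int_{T^P_\nu}\|(U^Qg)J_Q\|^2dt\qquad(g\in\M^Q).
\end{equation}

Suppose first that $f$ is supported where $x(w)\in\Gamma_\alpha$ and $|x(w)|\ge R$. By Lemma \ref{lem:j}, $f=j(g)$ with $\|g\|=\|f\|$. Let $p_Q$ be the operator which deletes the Fourier coefficients with $z\notin Z_Q$.

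For $x\in\Gamma_\alpha$ and $u\in W_Q$, the ball of radius $\kappa|x|$ around $ux$ lies in $Z_Q$. If $1\ne n\in W_\nu(P,Q)$, then $n\notin W_Q$, so the ball of that radius around $n^{-1}ux$ misses $Z_Q$. Thus \eqref{eq:asy}, \eqref{eq:rem} and \eqref{eq:nterm} give, for $P\subset Q$,
\[
\|p_Q(Uf)_{P,\delta}-(U^Qg)_{P,\delta}J_Q\|_{L^2(T^P_\nu)}\le C\sum_w|f_w|e^{\ip{x(w)}{\nu}-\kappa|x(w)|}.
\]
By the Cauchy--Schwarz inequality the right side is at most $Ce^{-\kappa R/2}\|f\|$. With \eqref{eq:ind} we obtain $\|f\|\le C\|Uf\|$ for such $f$, for all large $R$, with $C$ independent of $R$.

Choose a Lipschitz partition of unity $\chi_0+\sum_\alpha\chi_\alpha=1$ on $\af^+$, where $\chi_0$ has compact support and $\chi_\alpha$ is supported in $\Gamma_\alpha\cap\{|x|\ge1\}$. Extend these functions $W_0$-invariantly, and replace each $\chi(x)$ by $\chi(x/R)$. They act by multiplication on the $f_w$ through $x(w)$, and on Fourier coefficients through $z$. By Proposition \ref{prop:loc} and Lemma \ref{lem:mat}(ii), $\|U\chi_\alpha-\chi_\alpha U\|\le C/R$. So for every $f\in\H$,
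\[
\|f\|\le\|\chi_0f\|+C\sum_\alpha\|U\chi_\alpha f\|\le\|\chi_0f\|+C\|Uf\|+CR^{-1}\|f\| .
\]
Fix $R$ so large that the last term can be absorbed. The operator $\chi_0$ has finite rank. Hence the extension of $U$ to $\hf_\nu$ has closed range and finite dimensional kernel.

It remains to show that the kernel is zero. It is a sub-bimodule, because $U(hfh')=\pi(h)(Uf)\pi(h')$. Since $\Ri$ is semisimple, $\hf_\nu\subset\hf$. A nonzero finite dimensional sub-bimodule of $\hf$ contains a discrete series representation $\delta$, and hence contains $\hf(\delta)$. If this happened for the kernel, then $\hf(\delta)\subset\hf_\nu$, so $(F_0,\delta)\in\Delta^\nu$. But the component of $U$ at this pair is injective on $\hf(\delta)$, a contradiction.
\end{proof}

\subsection{Critical weights admit no Plancherel measure}\label{sub:nec}
\begin{prop}\label{prop:nec}
Let $(\Omega,\mu)$ be a measure space, and let $(\pi_\omega)_{\omega\in\Omega}$ be a measurable family of irreducible representations of $\H$ on finite dimensional Hilbert spaces $V_\omega$. They need not be unitary. If
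\begin{equation}\label{eq:any}
\|f\|_\nu^2\asymp\int_\Omega\|\pi_\omega(f)\|^2d\mu(\omega)\qquad(f\in\H),
\end{equation}
then $\nu$ is not critical.
\end{prop}
\begin{proof}
We have $\dim V_\omega\le|W_0|$, and taking $f=1$ shows that $\mu$ is finite. Fix $(P,\delta)\in\Delta^\nu$. We may assume $P\neq F_0$. We will show that $B_P^{-1}$ is square integrable on $T^P_\nu$.

\emph{Step 1: passage to infinity.} Put $\Lambda=X\cap\af^P$, choose $y\in\Lambda\cap Z_P$, and let $\lambda_0=e^{\ip{y}{\nu}}$. By Lemma \ref{lem:j}, each $g\in\M^P$ satisfies
\begin{equation}\label{eq:transl}
\|j(g\theta_y^k)\|_\nu=\lambda_0^k\|g\|_\nu\qquad\text{for large }k.
\end{equation}
The polynomial $\Pi(\lambda)=\prod_{y'\in W_0y}(\lambda-\theta_{y'})\in\Ze[\lambda]$ annihilates $\theta_y$. Put $D=\Pi'(\theta_y)^2$. This element is central in $\H^P$. It acts on $\delta_t$ by a scalar which is not identically zero in $t$, since $(y')^P\ne y$ for $y'\ne y$.

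In $\pi_\omega$ the coefficients of $\Pi$ become scalars, and $D$ kills the generalized eigenspaces of $\theta_y$ belonging to multiple roots. For a simple root $\lambda$ let $e_\lambda$ be the spectral projection of $\pi_\omega(\theta_y)$, and put
\[
G_{\omega,\lambda}(g)=\sum_{a,b}\pi_\omega(N_ag_{ab})\,e_\lambda\,\pi_\omega(N_b^{-1}).
\]
From now on $\lambda$ runs through the simple roots. For $g\in D\M^P$ we have
\[
\pi_\omega(j(g\theta_y^k))=\sum_\lambda\lambda^kG_{\omega,\lambda}(g).
\]

Divide by $\lambda_0^k$, and consider the Ces\`aro means in $k$ of the squared norms. They tend to infinity if $G_{\omega,\lambda}(g)\ne0$ for some $|\lambda|>\lambda_0$. By \eqref{eq:any}, \eqref{eq:transl} and Fatou's lemma, this happens only on a null set. Elsewhere they tend to $\sum_{|\lambda|=\lambda_0}\|G_{\omega,\lambda}(g)\|^2$.

This convergence is dominated. Indeed, $\pi_\omega(D)e_\lambda$ is the image of
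\[
\Pi'(\lambda)\,\frac{\Pi(\theta_y)-\Pi(\lambda)}{\theta_y-\lambda},
\]
which is a polynomial in $\lambda$ with coefficients in $\Ze[\theta_y]$. So $G_{\omega,\lambda}(g)$ is a finite sum $\sum_i\lambda^i\pi_\omega(h_i)$, with $h_i\in\H$ depending only on $g$. We conclude that
\begin{equation}\label{eq:lim}
\|g\|_\nu^2\asymp\int_\Omega\sum_{|\lambda|=\lambda_0}\|G_{\omega,\lambda}(g)\|^2d\mu(\omega)\qquad(g\in D\M^P).
\end{equation}

Apply this to the matrices with the single entry $DN_w^P$ at $a=b=1$, and sum over $w$ with the factors $(1+|x|)^{-2N}e^{-2\ip{x}{\nu}}$. For large $N$ the sum converges. So for almost all $\omega$, and $|\lambda|=\lambda_0$,
\begin{equation}\label{eq:ae}
\|\pi_\omega(N^P_w)e_\lambda\|\le C_\omega(1+|x|)^Ne^{\ip{x}{\nu}}\qquad(w\in W_P\ltimes X,\ x=x(w)).
\end{equation}

\emph{Step 2: isolating $\delta$.} Let $\one_\delta$ be the sum of the units of the algebras $\hf(\delta')$, where $\delta'$ runs through the distinct $K_P$-twists of $\delta$. It is $K_P$-invariant. By \eqref{eq:fib} we may view it as a series in the $N_w^P$, constant in $t$, which commutes with $\H^P$. Its coefficients are $O(e^{-\ip{x}{\nu}-\kappa|x|})$, because $(P,\delta)\in\Delta^\nu$. By \eqref{eq:ae} the series converges absolutely on $e_\lambda V_\omega$. Passing to the limit over its partial sums, we see that \eqref{eq:lim} also holds with $g\one_\delta$ in place of $g$.

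Suppose that $\one_\delta$ is nonzero on $e_\lambda V_\omega$. Its image contains an irreducible $\H^P$-module $\sigma_0\circ\phi_t$, which is killed by all $h\in\H^P$ with $h\one_\delta=0$. By \eqref{eq:fib}, $\phi_t$ maps these $h$ onto $\bigcap\ker\delta'$. So $\sigma_0$ is one of the $\delta'$, and after changing $t$ we may assume that the module is $\delta_t$. Applying \eqref{eq:ae} to the translations in $\Lambda$ gives $t\in T^P_\nu$.

By Frobenius reciprocity, $\pi_\omega$ is a quotient of $\pi(P,\delta,t)$. Since $\lambda=y(t)$ is a simple root, $e_P$ is regular at $t$ and induces $e_\lambda$. Thus $e_\lambda V_\omega\simeq\delta_t$, and $\one_\delta$ acts on it as the identity. In view of \eqref{eq:gB}, we have shown that $G_{\omega,\lambda}(g\one_\delta)$ is either zero or the operator induced by $\delta_t(g)B_P(t)$ on such a quotient.

\emph{Step 3: the test elements.} By \eqref{eq:fib}, $\H^P$ maps onto the $K_P$-invariants in $\C[T^P]\otimes\bigoplus_{\delta'}\operatorname{End}V_{\delta'}$. The operator $D^{-1}B_P^{-1}$ depends only on the $\H^P$-module from which we induce, so it defines an invariant rational matrix. Clearing denominators, we find $g\in D\M^P$ and a nonzero $\varphi_0\in\C[\Lambda]=\C[T^P]^{K_P}$ with
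\[
\delta_t(g)=\varphi_0(t)B_P(t)^{-1}.
\]

Let $\varphi\in\C[\Lambda]$. By Step 2, each $G_{\omega,\lambda}(\varphi g\one_\delta)$ is a scalar of modulus at most $\sup_{T^P_\nu}|\varphi\varphi_0|$. Using Proposition \ref{prop:loc} for $\H^P$, then \eqref{eq:lim} and the finiteness of $\mu$, we get
\[
\int_{T^P_\nu}|\varphi\varphi_0|^2\|B_P^{-1}\|^2dt\le C\|\varphi g\one_\delta\|_\nu^2\le C\sup_{T^P_\nu}|\varphi\varphi_0|^2 .
\]
By the Stone--Weierstrass theorem, the outer inequality holds for all continuous $K_P$-invariant $\varphi$. Take $\varphi=(|\varphi_0|+\eta)^{-1}$ and let $\eta\downarrow0$. This shows that $B_P^{-1}$ is square integrable, hence regular on $T^P_\nu$ by Lemma \ref{lem:hyp}(iii).

Finally $B_{P'}^{-1}=B_P^{-1}B_P^{P'}$. A pole of this operator meeting $T^P_\nu$ would belong to a root in $R_{P'}$, which Lemmas \ref{lem:BA} and \ref{lem:hyp}(i) exclude. By Proposition \ref{prop:J}(ii), $\pi(P,\delta,t)$ is semisimple for all $t\in T^P_\nu$.
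\end{proof}

The proof also shows that no member of $\Delta^\nu$ can be avoided. For each such pair, a set of $\omega$ of positive measure gives quotients of the $\pi(P,\delta,t)$ with $t\in T^P_\nu$.

\subsection{The Plancherel theorem with weights}
\begin{thm}[Main Theorem]\label{thm:main}
Let $\H$ be an affine Hecke algebra with positive labels, and let $\nu\in\af^+$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu$ is not critical;
\item[(b)] formula \eqref{eq:wpl} holds for all $f\in\H$;
\item[(c)] formula \eqref{eq:any} holds for some measure on some measurable family of irreducible representations.
\end{enumerate}
\item[(ii)] If $\nu$ is not critical, there is $\epsilon>0$ with the following property. Let $0<p\le\infty$, and let $\psi:\af\to\R$ satisfy
\[
|\psi(z)-\psi(z')|\le K+\epsilon\,d_\nu(z,z')
\]
for some $K$. Let $f=\sum f_wN_w$ be a formal sum with $f_w=O(e^{-\ip{x}{\nu}+\epsilon|x|})$, where $x=x(w)$. Then the series defining $(Uf)_{P,\delta}[z]$ converge absolutely, and
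\[
\Bigl\|\bigl(e^{\ip{x}{\nu}+\psi(x)}f_w\bigr)_{w}\Bigr\|_{\ell^p}\asymp
\Bigl\|\bigl(e^{\ip{z}{\nu}+\psi(z)}(Uf)_{P,\delta}[z]\bigr)_{(P,\delta)\in\Delta^\nu,\,z}\Bigr\|_{\ell^p}.
\]
The constants are independent of $f$, and one side is finite if and only if the other is.
\item[(iii)] The vector $0$ is not critical, and $s\nu$ is critical for only finitely many $s>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Propositions \ref{prop:loc} and \ref{prop:low} show that (a) implies (b). Since $\pi(P,\delta,t)$ is irreducible for almost all $t\in T^P_\nu$, (b) implies (c). Proposition \ref{prop:nec} shows that (c) implies (a).

(ii) Write $U$, restricted to $\Delta^\nu$, as a matrix in the orthonormal bases for the $\nu$-norms. By Propositions \ref{prop:loc} and \ref{prop:low}, it is local in the sense of Appendix \ref{sec:mat} and bounded below. By Lemma \ref{lem:mat}(iii) it has a local left inverse $V$.

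Choose $\epsilon$ smaller than the decay rates of $U$ and $V$. For $f$ as in the statement, all series in $V(Uf)$ converge absolutely, so $V(Uf)=f$. Both matrices are bounded on the weighted $\ell^p$-spaces, by Lemma \ref{lem:mat}(i).

(iii) Unitary modules are semisimple, so $0$ is not critical. The set $P'$ is the same for all $s\nu$ with $s>0$. By Lemma \ref{lem:BA}, $B_{P'}^{-1}$ has finitely many poles, each a hypersurface of a root $\alpha$ with $\ip{\alpha}{\nu^P}\ne0$. Such a hypersurface meets $T^P_{s\nu}$ for at most one $s$. Now apply Proposition \ref{prop:J}(ii).
\end{proof}

\section{The image of the Fourier transform}\label{sec:im}

In this section $\nu$ lies in the span of the roots, so that $\nu\ge0$ and $\hf_\nu\subset\hf$. This is a normalization, since the central component of $\nu$ can be removed by the automorphism $\theta_x\mapsto e^{\ip{x}{\nu^{F_0}}}\theta_x$ of $\H$.

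Let $\mathbf H_\nu$ be the space of the square integrable $\W$-equivariant sections $\Phi$ of Theorem \ref{thm:O}(iv) whose Fourier coefficients satisfy
\[
\sum_{(P,\delta)\in\Delta}\sum_{z\in X^P}\|(\zeta\Phi)_{P,\delta}[z]\|^2e^{2\ip{z}{\nu}}<\infty .
\]
By Proposition \ref{prop:loc}, we always have $\F(\hf_\nu)\subset\mathbf H_\nu$.

We need one consequence of the Langlands classification \cite[Theorem 3.3.2]{S}: every irreducible $\H$-module is a quotient of some $\pi(P,\delta,t)$ with $\log|t|$ dominant.

\begin{thm}\label{thm:onto}
We have $\F(\hf_\nu)=\mathbf H_\nu$ if and only if none of the vectors $s\nu$, $0\le s\le1$, is critical.
\end{thm}
\begin{proof}
Suppose that none is critical, and let $\Phi\in\mathbf H_\nu$. By Theorem \ref{thm:O}(iv), $\Phi=\F f$ with $f\in\hf$. Since $e^{s\ip{z}{\nu}}\le1+e^{\ip{z}{\nu}}$, the norm $\|Uf\|_{s\nu,\Delta}$ is finite for all $s\in[0,1]$. Let $I$ be the set of $s\in(0,1]$ with $f\in\hf_{s\nu}$.

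Put $h(z)=\max_{u\in W_0}\ip{uz}{\nu}$. Each $z\in\af^P$ is made dominant by some $n$ with $nP\subset F_0$, and then $h(z)=\ip{nz}{\nu}$. By equivariance,
\[
(\zeta\Phi)(t)=m_n(t)A_n(t)^{-1}(\zeta\Phi)(nt)A_n(t),
\]
and $A_n^{\pm1}$ is holomorphic near $T^P_u$. So for small $s$ the coefficients of $Uf$ are square summable with the weight $e^{sh(z)}$. Theorem \ref{thm:main}(ii), for the vector $0$ and $\psi=sh$, shows that $I$ contains all small $s$.

Let $s_0\in(0,1]$. Apply Theorem \ref{thm:main}(ii) to the vector $s_0\nu$ and the functions $\psi=(s-s_0)\ip{\cdot}{\nu}$. It shows that a small neighborhood of $s_0$ in $(0,1]$ is contained in $I$ as soon as it meets $I$. So $I$ is open and closed, and $1\in I$.

Conversely, suppose that $\F(\hf_\nu)=\mathbf H_\nu$. By the open mapping theorem,
\[
\|f\|_\nu^2\asymp\|Uf\|^2_{0,\Delta}+\|Uf\|^2_{\nu,\Delta}.
\]
Hence $\nu$ is not critical, by Theorem \ref{thm:main}(i).

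Let $\varphi$ be a $\W$-invariant regular function on the disjoint union of the complex tori $T^P$, indexed by $\Delta$. Then $\varphi\cdot\mathrm{Id}=\F f$ for some $f\in\hf_\nu$. As $Uf$ is a Laurent polynomial, Theorem \ref{thm:main}(ii) gives $f_w=O(e^{-\ip{x}{\nu}-\epsilon|x|})$. By \eqref{eq:cartan} and Lemma \ref{lem:E}, the series $\sum f_w\pi(P,\delta,t)(N_w)$ converges uniformly on $T^P_\lambda$ for every dominant $\lambda\le\nu$. Its Fourier coefficients are those on $T^P_u$, so its sum is $\varphi(P,\delta,t)\,\mathrm{Id}$.

Since $\W$ is finite, the functions $\varphi$ separate its orbits. We conclude that two triples $(P,\delta,t)$, each with $\log|t|$ dominant and $\le\nu$, are $\W$-conjugate whenever their representations have a common constituent.

Now let $t\in T^P_{s\nu}$ with $0\le s\le1$, put $\lambda=\log|t|$, and suppose that $\pi(P,\delta,t)$ is not semisimple. By Proposition \ref{prop:J} and its proof, it has an irreducible submodule $M$ killed by the projection \eqref{eq:top}. Thus all weights $t'$ of $M$ satisfy
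\begin{equation}\label{eq:M}
\log|t'|\le\lambda,\qquad\ip{\log|t'|}{\lambda}<|\lambda|^2 .
\end{equation}

Write $M$ as a quotient of $\pi(P_1,\delta_1,t_1)$ with $\lambda_1=\log|t_1|$ dominant. Then $M$ has a weight $r_1t_1$ with $r_1\in T_{P_1}$. For dominant $x$ we find
\[
\ip{x}{\lambda_1}=\ip{x^{P_1}}{\log|r_1t_1|}\le\ip{x^{P_1}}{\lambda}\le\ip{x}{\lambda}\le\ip{x}{\nu}.
\]
So $\lambda_1\le\nu$, and the two triples are $\W$-conjugate. Since $\lambda_1$ and $\lambda$ are dominant, they are equal. But then $\ip{\log|r_1t_1|}{\lambda}=|\lambda|^2$, contrary to \eqref{eq:M}.
\end{proof}

\section{Applications and closing remarks}\label{sec:app}

\subsection{Sobolev regularity}
\begin{cor}
Let $s\ge0$. The Fourier transform is an isomorphism from the space of $f$ with
\[
\sum_w|f_w|^2(1+|x(w)|)^{2s}<\infty
\]
onto the space of $\W$-equivariant sections $\Phi$ such that each $c_P^{-1}\Phi_{P,\delta}$ lies in the Sobolev space $H^s(T^P_u)$.
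\end{cor}
\begin{proof}
Use Theorem \ref{thm:O}(iv), and Theorem \ref{thm:main}(ii) with $\nu=0$, $p=2$ and $\psi(z)=s\log(1+|z|)$. The function $\zeta c_P$ is holomorphic and invertible near $T^P_u$.
\end{proof}

Letting $s\to\infty$, we see that every smooth equivariant section comes from the Schwartz algebra. This is the surjectivity theorem of \cite{DO}. Taking $p=1$ and $\psi=0$ instead, we see that $f\in\hf$ satisfies $\sum|f_w|<\infty$ exactly when all $c_P^{-1}\F f$ have absolutely convergent Fourier series.

\subsection{The $L^p$-norm}
Assume that all $q(s)\ge1$. There is a dominant $\rho$ in the span of the roots with $q(t_x)=e^{2\ip{x}{\rho}}$ for $x\in X^+$. Put
\[
\|f\|^p_{L^p}=\sum_w|f_w|^pq(w)^{1-p/2}.
\]
For an Iwahori--Hecke algebra this is the $L^p$-norm on the group, when the Iwahori subgroup has volume $1$. We call $p\in(0,2]$ critical if $\nu=(2/p-1)\rho$ is critical.

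\begin{cor}
Only finitely many $p\in(0,2]$ are critical. For the other $p$, and all $f\in L^p$,
\[
\|f\|_{L^p}^p\asymp\sum_{(P,\delta)\in\Delta^\nu}\sum_{z\in X^P}\|(Uf)_{P,\delta}[z]\|^p\,e^{(2-p)\ip{z}{\rho}} .
\]
If $p$ exceeds all critical exponents, then $\F(L^p)$ consists of all square integrable equivariant sections for which this sum, taken over all of $\Delta$, is finite.
\end{cor}
\begin{proof}
We have $q(w)\asymp q(t_{x(w)})$, so the first two assertions follow from Theorem \ref{thm:main}. For the last one we also use Proposition \ref{prop:loc}, Theorem \ref{thm:onto} and the inclusion $\ell^p\subset\ell^2$.
\end{proof}

\subsection{An example}
Let $\H$ be the Iwahori--Hecke algebra of $\mathrm{GL}_n$ over a local field with $q$ elements in its residue field, and let $\nu=s\rho$ with $s>0$. The sets $P$ correspond to compositions $(n_1,\dots,n_k)$ of $n$. Each $\delta$ is a twist of the Steinberg representation, with $\log|r|=-\rho_P$. So $(P,\delta)$ is $\nu$-integrable exactly when $P=\emptyset$ or $s<1$.

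Here $P'=P$, so for $t\in T^P_\nu$ the module $\pi(P,\delta,t)$ is semisimple only if it is irreducible. By \cite{B} and \cite[Theorem 9.7]{Z}, it is reducible exactly when two of its segments are linked. This means that their centers have ratio $q^{a/2}$, where
\[
|n_i-n_j|+2\le a\le n_i+n_j,\qquad a\equiv n_i+n_j\pmod 2 .
\]
On $T^P_\nu$ this ratio takes all values of modulus $q^{sb/2}$, where $b=n_i+n_j+2g$ and $g$ is the total size of the blocks between the two.

So a critical $s$ has the form $a/b$, where $m=(a+b)/2$ is an integer and $2\le a\le m\le n$. All these values occur: take $n_i+n_j=a$ and $g=m-a$ if $a<m$, and $P=\emptyset$ if $a=m$. Since $p=2/(1+s)$, the critical exponents are
\[
p=2-\frac am,\qquad 2\le a\le m\le n .
\]
In particular $\F(\hf_\nu)=\mathbf H_\nu$ if and only if $p>2-2/n$.

\subsection{A remark on the scope of the results}
Unlike \eqref{eq:pl}, formula \eqref{eq:wpl} is an equivalence of norms, and the proof of Proposition \ref{prop:low} gives no explicit constant. For noncritical $\nu$ beyond the first critical point of its ray, we have described $U(\hf_\nu)$ only as the range of the local projection $UV$. At a critical $\nu$ we have not determined how many derivatives are lost.

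\section{Appendix: Local matrices}\label{sec:mat}

We consider index sets equipped with a map to $\af$, such that the number of indices over a unit ball is uniformly bounded. We measure distances between indices by $d_\nu$. The number of indices within distance $R$ of a point is then bounded by a polynomial in $R$. The examples are $W$, with $w\mapsto x(w)$, and the set of matrix entries of the coefficients $(Uf)_{P,\delta}[z]$, with the map to $z$.

A matrix $L$ between two such sets is \emph{local}, with rate $\kappa$, if $|L(i,i')|\le Ce^{-\kappa d_\nu(i,i')}$. Adjoints and products of local matrices are local. The next lemma is standard. Part (iii) is the argument of Combes and Thomas \cite{CT}; see also \cite{J}.

\begin{lem}\label{lem:mat}
Let $L$ be local with rate $\kappa$.
\begin{enumerate}
\item[(i)] If $|\psi(z)-\psi(z')|\le K+\epsilon d_\nu(z,z')$ with $\epsilon<\kappa$, then $e^\psi Le^{-\psi}$ is bounded on $\ell^p$ for $0<p\le\infty$.
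\item[(ii)] If $\chi$ is $\eta$-Lipschitz for $d_\nu$, then $\|L\chi-\chi L\|\le C\eta$ on $\ell^2$.
\item[(iii)] If $L$ is bounded below on $\ell^2$, it has a local left inverse.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The matrix $e^\psi Le^{-\psi}$ is local. Use Schur's test for $p\ge1$, and the inequality $|\sum a_i|^p\le\sum|a_i|^p$ for $p<1$.

(ii) The entries of the commutator are at most $C\eta\,d_\nu e^{-\kappa d_\nu}$. Apply Schur's test.

(iii) The matrix $S=L^*L$ is local and invertible. If $\psi$ is bounded and $\eta$-Lipschitz with $\eta$ small, Schur's test gives $\|e^\psi Se^{-\psi}-S\|\le C\eta$. So there is $\eta>0$ such that $\|e^\psi S^{-1}e^{-\psi}\|\le2\|S^{-1}\|$ for all these $\psi$. Given $i$ and $i'$, take $\psi=\eta\min(d_\nu(\cdot,i'),d_\nu(i,i'))$. This gives
\[
|S^{-1}(i,i')|\le2\|S^{-1}\|e^{-\eta d_\nu(i,i')}.
\]
Thus $S^{-1}L^*$ is a local left inverse of $L$.
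\end{proof}

\end{document}
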